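\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}

\newcommand{\tick}{\heartsuit}
\newcommand{\para}{\mathbin{\mid}}
\newcommand{\transl}[1]{\llbracket #1 \rrbracket}
\newcommand{\send}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\heat}{\rightharpoonup}
\newcommand{\react}[1]{\xmapsto{#1}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\xTo}[1]{\xRightarrow{#1}}
\newcommand{\simpi}{\sim^{\mathit{Pi}}}
\newcommand{\simD}{\sim^{\mathbb{D}}}
\newcommand{\SW}{\mathcal{S}^{\mathbb{W}}_{\mathbb{D}}}
\DeclareMathOperator{\Next}{Next}

\begin{document}

\title{Full abstraction for $\pi$ by a retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Eberhart, Hirschowitz and Seiller showed that their concurrent game
  model of the pi-calculus is fully abstract for fair testing, and that
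  each of its strategies is equivalent to a definable one. We give a
  short, complete proof, with three main features. First, strategies
  are read back as processes by a left inverse of the interpretation,
  so that one operational comparison yields preservation, reflection
  and definability. Second, the read-back lands in the original
  calculus, which has no silent prefix. Finally, the model is compared
  with reduction semantics directly, with no input or output labels and
  no intermediate transition system for strategies.
\end{abstract}

\section{Introduction}

Fair testing~\cite{NC95,BRV95} compares processes by asking against
which tests success always remains reachable. Eberhart, Hirschowitz and
Seiller~\cite{EHS13} interpret the $\pi$-calculus~\cite{MPW92} in a
multi-player game, and define fair testing on its strategies. Their
main result has two parts: the interpretation $\transl{-}$ preserves
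and reflects fair testing equivalence, and every strategy is equivalent
to some $\transl{P}$. This paper gives a new proof of both parts
(Theorems~\ref{thm:1} and~\ref{thm:2}), based on three ideas.

\paragraph{{\bf One comparison instead of two}}
Such a result normally calls for two operational comparisons. Each
process must behave like its interpretation. And each strategy, since
it may serve as a test, must behave like some process. We make the
first a special case of the second, by defining a \emph{read-back}
$\rho$ from strategies to processes such that $\rho\transl{P}$ is $P$
itself, up to the order of summands. The interpretation enters the
proof through this equation alone. We never study its transitions, nor
its behaviour under renaming.

\paragraph{{\bf Heating and clocks}}
A strategy may offer forks and channel creations as branches of a
choice, which a process cannot do. We treat such a move in one of two
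ways. If it is the only thing the strategy can do, we read it as the
corresponding constructor, so that playing it becomes a structural
rearrangement, or \emph{heating}. This is what makes $\rho$ a left
inverse. Otherwise, we guard it by an input from a private
\emph{clock}, a process which is always ready to send and is unchanged
by sending. Resolving a choice then leaves no residue to keep track of.

\paragraph{{\bf Whole experiments vs.\ labels}}
The read-back is defined player by player, so it commutes with placing
a strategy next to a test. It is therefore enough to compare whole
experiments, in which only silent steps and ticks occur. We never split
a run into the contributions of the process and of the test, and so
never have to describe the exchange of private channels between them.

\paragraph{{\bf Related work}}
The proof sketched in~\cite{EHS13} follows Hirschowitz's treatment of
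CCS~\cite{H13}. It builds two further labelled transition systems for
strategies and one for processes, decomposes experiments into
complementary sequences of labels, and proves definability up to weak
bisimilarity over these labels.

The closest earlier work, and the simplest complete proof we know of,
is the later version by the same authors~\cite{EHS15,EHS17}. It already
works with silent steps and ticks only. It concerns a modified
calculus, in which $\tau$ and $\nu$ are guards and heating counts as a
transition. It introduces an auxiliary, more syntactic transition
system and proves it equivalent to the one for strategies. It then
compares this system with processes through a translation in each
direction, within a general theory of `graphs with testing'. Our map
$\zeta$ below is a variant of its backward translation, to which we owe
the idea of listing the moves of a strategy as a sum. Our contribution
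is to turn this translation into a retraction. The analysis of the
forward translation then disappears, and we also do without the
auxiliary system, the general theory, and the changes to the calculus.

The other ingredients are classical. Deriving full abstraction from
definability goes back to work on PCF, e.g.~\cite{Milner77}. Simulating
a silent guard by a private communication is folklore, and is suggested
in~\cite{EHS13}. Solutions and heating are due to Berry and
Boudol~\cite{BB92}. Lemma~\ref{lem:inversion} is a relative of the
harmony lemma~\cite{SW01} and of Engelfriet's multiset
semantics~\cite{Eng96}; we prove it because our terms may be infinite.

\paragraph{{\bf Plan}}
Sect.~\ref{sec:model} recalls the definitions needed to state the
theorems. As in~\cite{EHS13}, fair testing on strategies is defined
from their transition system. (The definition by plays, and its
reduction to a transition system, are treated in~\cite{EHS17}. They are
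not part of the statement proved here, nor of the comparison above.)
Sect.~\ref{sec:back} contains the proof, which relies on no result from
the papers just cited.

\paragraph{{\bf Perspectives}}
Except in Lemma~\ref{lem:definite}, the only property of fair testing
that we use is that success is invariant under weak bisimilarity. For
definite strategies and tests, the proof thus applies to any notion of
success with this property. A generalisation of this kind was
conjectured for CCS in~\cite{H13}, and one is proved in~\cite{EHS17}.

\paragraph{{\bf Notation}}
We identify a natural number $n$ with $\{1,\dots,n\}$, and write
$\sigma a$ for the list $\sigma$ extended by $a$. We fix an infinite
set of \emph{names}, containing the positive integers and infinitely
many others. \emph{Processes} are the possibly infinite terms
\[
  P,Q ::= \textstyle\sum_{i\in m}\alpha_i.P_i \;\Big|\; (P\para Q)
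  \;\Big|\; \nu a.P
  \qquad\qquad
  \alpha ::= \send{a}{b} \;\Big|\; a(b) \;\Big|\; \tick
\]
with finitely many free names, up to renaming of bound names. The empty
sum is $0$, and $\alpha.P+G$ denotes a sum with a summand $\alpha.P$ in
any position. We write $a.P$ for an input whose bound name is unused.
For a natural number $\Gamma$, the judgement $\Gamma\vdash P$ means
that the free names of $P$ lie in $\Gamma$, and $P[h]$ is the result of
substituting $h(i)$ for each $i\in\Gamma$. Always binding the name
$\Gamma+1$ in context $\Gamma$ gives the syntax of~\cite{EHS13}.

Reduction is the standard one~\cite{Milner92,SW01}. Structural
congruence $\equiv$ is the least congruence which allows permuting the
summands of a sum, makes $\para$ associative and commutative with unit
$0$, and satisfies
\[
  \nu a.0\equiv 0,\qquad \nu a.\nu b.P\equiv\nu b.\nu a.P,\qquad
  (\nu a.P)\para Q\equiv\nu a.(P\para Q)\quad(a\text{ not free in }Q).
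\]
It is stable under substitution. The relations $\xto{\ell}$, for
$\ell\in\{\tau,\tick\}$, are generated by
\[
  (\send{a}{b}.P+G)\para(a(z).Q+H)\xto{\tau}P\para Q[b/z]
  \qquad\text{and}\qquad
  \tick.P+G\xto{\tick}P,
\]
closing under parallel composition, restriction and $\equiv$.

In any graph with edges labelled in $\{\tau,\tick\}$, we write
$\xTo{\tau}$ for a possibly empty path of $\tau$-edges, and
$\xTo{\tick}$ for $\xTo{\tau}\xto{\tick}\xTo{\tau}$. We put
\[
  \bot=\{x \mid \text{whenever } x\xTo{\tau}x',
  \text{ there is } x'' \text{ with } x'\xTo{\tick}x''\}.
\]
A relation between two such graphs is a \emph{weak bisimulation} if,
for related vertices, each edge $\xto{\ell}$ from either one is matched
by a path $\xTo{\ell}$ from the other, with related endpoints. If $x$
and $y$ are so related, then $x\in\bot$ iff $y\in\bot$. Indeed, if
$x\in\bot$ and $y\xTo{\tau}y'$, then $x\xTo{\tau}x'$ for some $x'$
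related to $y'$, and a path $\xTo{\tick}$ from $x'$ transfers to $y'$.

\section{Strategies and tests}\label{sec:model}

This section contains only definitions. They are those of~\cite{EHS13},
written in elementary terms.

\subsection{Strategies}

A \emph{position} consists of a finite set of \emph{channels} and a
finite set of \emph{players}. Each player has a list
$\sigma=(\sigma_1,\dots,\sigma_n)$ of channels, possibly with
repetitions, whose length is its \emph{arity}. The position $[n]$ has
channels $1,\dots,n$ and one player, with list $(1,\dots,n)$.

What an $n$-ary player may see of a move is one of the \emph{basic
  seeds}
\[
  o_{n,i,j},\qquad \iota_{n,i},\qquad \tick_n,\qquad \nu_n,\qquad
  \pi^l_n,\qquad \pi^r_n \qquad\qquad (i,j\in n).
\]
They stand for output, input, tick, channel creation, and the two
halves of a fork. Let $\mathbb{B}_n$ be their set. The arity $n_B$
after $B\in\mathbb{B}_n$ is $n+1$ for $\iota_{n,i}$ and $\nu_n$, and
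$n$ otherwise.

\begin{definition}
  \emph{Strategies} $S$ and \emph{definite strategies} $D$ of arity $n$
  are the possibly infinite terms
  \[
    S=\textstyle\bigoplus_{i\in m}D_i \quad(m\geq 0)
    \qquad\qquad
    D=\langle (S_B)_{B\in\mathbb{B}_n}\rangle,
  \]
  where each $D_i$ has arity $n$ and each $S_B$ has arity $n_B$. A
  (definite) strategy over a position assigns to each player a
  (definite) strategy of its arity.
\end{definition}

We write $\partial_B D$ for $S_B$, and $D'\in S$ to let $D'$ range over
the summands of $S$, with multiplicity. A definite strategy is also
viewed as a strategy with one summand. When displaying one, we omit the
seeds mapped to the empty sum.

\begin{remark}
  These terms are the notation used in~\cite{H13,EHS13} for presheaves
  of finite ordinals on views, i.e., on words of basic seeds. The
  summands of $S$ are the elements over the empty word, and those of
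  $\partial_B D$ form the fibre of $D$ along $B$. In~\cite{EHS13}, the
  interpretation, the transition system and the equivalence are all
  defined on terms, so we work with terms throughout.
\end{remark}

A process $\Gamma\vdash P$ is interpreted, corecursively, as a definite
strategy of arity $\Gamma$:
\begin{align*}
  \transl{\textstyle\sum_i\alpha_i.P_i} &=
  \langle B\mapsto \textstyle\bigoplus_{\{i\,\mid\,\transl{\alpha_i}=B\}}
  \transl{P_i}\rangle,\\
  \transl{P\para Q} &=
  \langle \pi^l_\Gamma\mapsto\transl{P},\ \pi^r_\Gamma\mapsto\transl{Q}\rangle,\\
  \transl{\nu(\Gamma{+}1).P} &= \langle\nu_\Gamma\mapsto\transl{P}\rangle.
\end{align*}
Here $\transl{\send{i}{j}}=o_{\Gamma,i,j}$,
$\transl{i(\Gamma{+}1)}=\iota_{\Gamma,i}$ and
$\transl{\tick}=\tick_\Gamma$, and the body of a binder is interpreted
in context $\Gamma+1$.

\subsection{From strategies to transitions}

A \emph{state} is a position with a definite strategy over it. We
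display each of its players as a pair $(D,\sigma)$ of a strategy and a
list of channels. States are the vertices of the \emph{closed-world}
graph $\SW$, whose edges come from forks, channel creations,
synchronisations and ticks. A player with strategy $D$ who sees the
move as $B$ continues with some summand of $\partial_B D$. Explicitly,
the non-identity edges are as follows, where $\sigma$ and $\theta$ have
lengths $n$ and $m$, and all other players are unchanged.
\[
\begin{array}{l@{\quad}r@{\ }c@{\ }l@{\quad}l}
  \text{(fork)} & (D,\sigma) & \xto{\tau} & (D',\sigma),(D'',\sigma)
  & D'\in\partial_{\pi^l_n}D,\ D''\in\partial_{\pi^r_n}D\\[3pt]
  \text{(new)} & (D,\sigma) & \xto{\tau} & (D',\sigma a)
  & D'\in\partial_{\nu_n}D\\[3pt]
  \text{(sync)} & (D,\sigma),(E,\theta) & \xto{\tau}
  & (D',\sigma),(E',\theta\sigma_j)
  & D'\in\partial_{o_{n,i,j}}D,\ E'\in\partial_{\iota_{m,k}}E\\[3pt]
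  \text{(tick)} & (D,\sigma) & \xto{\tick} & (D',\sigma)
  & D'\in\partial_{\tick_n}D
\end{array}
\]
In (new), $a$ is a new channel, which is added to the position. In
(sync), the two players are distinct and $\sigma_i=\theta_k$. Targets
are determined up to renaming of channels and players. Identity edges
are silent and may be ignored.

\subsection{From transitions to tests}

\begin{definition}
  A \emph{test} for $\Gamma\vdash P$ is a map $h\colon\Gamma\to\Delta$
  together with a process $\Delta\vdash R$. It is \emph{passed} if
  $(P[h]\para R)\in\bot$. We write $P\simpi Q$ if $\Gamma\vdash P$ and
  $\Gamma\vdash Q$ pass the same tests.
\end{definition}

\begin{definition}
  A \emph{test} for a strategy $S$ over $[\Gamma]$ is a triple
  $(h,Y,T)$, where $T$ is a strategy over a position $Y$, and $h$ maps
  $\Gamma$ to the channels of $Y$. Add to $Y$ a player with list $h$
  and strategy $S$. The test is \emph{passed} if every state obtained
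  by choosing one summand for each player is in $\bot$. We write
  $S\simD S'$ if $S$ and $S'$ pass the same tests.
\end{definition}

The enlarged position is the pushout $[\Gamma]+_{I_{[\Gamma]}}Y$
of~\cite{EHS13}. The quantification over summands, i.e., over initial
states, is left implicit there. It is the reason why the empty strategy
is equivalent to $\transl{\tick.0}$, as that paper observes: both pass
all tests.

By definition, $S$ passes $(h,Y,T)$ iff it passes all the definite
tests obtained by choosing summands in $T$. So definite tests suffice
to determine $\simD$.

\section{Back to $\pi$}\label{sec:back}

\subsection{Reductions from solutions}

We start with a fact about $\pi$ alone: the reductions of a process can
be found on any presentation of it as a multiset of components.

A \emph{solution} $F=\nu A.(P_1,\dots,P_k)$ consists of a finite set
$A$ of names and a finite multiset of processes, up to renaming of the
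names in $A$. It denotes the parallel composition of the $P_i$,
restricted on $A$. This process is well defined up to $\equiv$, so we
may use $\equiv$ on solutions. \emph{Heating} $\heat$ and
\emph{reaction} $\react{\ell}$ are given by
\begin{align*}
  \nu A.(M,\ P\para Q) &\heat \nu A.(M,P,Q)\\
  \nu A.(M,\ \nu a.P) &\heat \nu (A\cup\{a\}).(M,P)
  \qquad(a\text{ fresh for }A,M)\\
  \nu A.(M,\ \send{a}{b}.P+G,\ a(z).Q+H) &\react{\tau} \nu A.(M,P,Q[b/z])\\
  \nu A.(M,\ \tick.P+G) &\react{\tick} \nu A.(M,P).
\end{align*}
Heating is contained in $\equiv$. Moreover,
\begin{equation}\label{eq:red}
  P\xto{\ell}Q \quad\text{iff}\quad
  P\equiv F\react{\ell}F'\equiv Q \text{ for some } F,F'.
\end{equation}
Indeed, each reaction is a reduction, and the relation on the right
contains the two axioms of reduction and is closed under parallel
composition, restriction and $\equiv$.

\begin{lemma}\label{lem:inversion}
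  If $F\equiv P\xto{\ell}Q$, then $F\heat^*\react{\ell}F'\equiv Q$ for
  some $F'$.
\end{lemma}

\begin{proof}
  Let $\Next(F)$ be the set of pairs $(\ell,Q)$ for which there is a
  run $F\heat^*\react{\ell}F'\equiv Q$. By~\eqref{eq:red}, it suffices
  to show that congruent solutions have the same $\Next$.

  First, heating does not change $\Next$. Let $F\heat F_1$ heat the
  component $U$. Clearly $\Next(F_1)\subseteq\Next(F)$. Conversely,
  consider a run from $F$. If it heats $U$, this step commutes with the
  earlier ones and may be done first. If not, it leaves $U$ untouched,
  since only sums react. The same steps can then be performed from
  $F_1$, and the two results differ by heating $U$. Likewise, deleting
  a component $0$ or an unused name of $A$ does not change $\Next$.

  Now write $P\approx Q$ if $P\equiv Q$ and
  $\Next(\nu A.(M,P))=\Next(\nu A.(M,Q))$ for all $A$ and $M$. This is
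  an equivalence relation, stable under bijective renaming. It is
  preserved by $\para$ and $\nu$, as one sees by heating the added
  constructor. It also relates any two sums which differ by permuting
  summands or by replacing continuations with congruent ones: a sum can
  only be used in the last step of a run, where the two give congruent
  results. So $\approx$ is a congruence. It contains the remaining
  axioms of $\equiv$, because the two sides of each heat to the same
  solution, up to components $0$ and unused restricted names. Hence
  $\approx$ is $\equiv$.

  Finally, a solution has the same $\Next$ as the one whose only
  component is a process that it denotes, by the first part. The claim
  follows.\qed
\end{proof}

Write $P\doteq Q$ if $P$ and $Q$ differ only by the order of summands,
possibly in infinitely many sums.

\begin{corollary}\label{cor:order}
  If $P\doteq Q$, then $P\in\bot$ iff $Q\in\bot$. Hence replacing a
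  process or a test by a $\doteq$-related one does not change the
  outcome of testing.
\end{corollary}

\begin{proof}
  Heating and reaction ignore the order of summands, so by
  Lemma~\ref{lem:inversion} the composite relation
  ${\equiv}\,{\doteq}\,{\equiv}$ is a bisimulation. Also, $\doteq$ is
  preserved by substitution and parallel composition.\qed
\end{proof}

\subsection{From strategies to processes}

Fix a name $\kappa$ which is not an integer. To each definite strategy
$D$ of arity $n$ we associate a process $\zeta(D)$, with free names in
$n\cup\{\kappa\}$.

\begin{definition}
  The \emph{guards} of $D$ are the terms
  \[
  \begin{array}{l@{\qquad}l}
    \send{i}{j}.\zeta(D') & \text{for } i,j\in n \text{ and }
    D'\in\partial_{o_{n,i,j}}D,\\[2pt]
    i(n{+}1).\zeta(D') & \text{for } i\in n \text{ and }
    D'\in\partial_{\iota_{n,i}}D,\\[2pt]
    \tick.\zeta(D') & \text{for } D'\in\partial_{\tick_n}D,
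  \end{array}
  \]
  and its \emph{options} are the terms
  \[
  \begin{array}{l@{\qquad}l}
    \zeta(D')\para\zeta(D'') & \text{for } D'\in\partial_{\pi^l_n}D
    \text{ and } D''\in\partial_{\pi^r_n}D,\\[2pt]
    \nu(n{+}1).\zeta(D') & \text{for } D'\in\partial_{\nu_n}D.
  \end{array}
  \]
  List them, with multiplicity and in some fixed order, as
  $G_1,\dots,G_p$ and $N_1,\dots,N_q$. Call $D$ \emph{transient} if
  $p=0$ and $q=1$, and put
  \[
    \zeta(D)=
    \begin{cases}
      N_1 & \text{if $D$ is transient,}\\
      G_1+\dots+G_p+\kappa.N_1+\dots+\kappa.N_q & \text{otherwise.}
    \end{cases}
  \]
\end{definition}

This is a valid corecursive definition. The numbers $p$ and $q$ are
finite and depend only on the top level of $D$, and each recursive call
lies under a process constructor.

\begin{definition}
  The \emph{clock} on a name $c$ is the infinite process
  $K_c=\send{c}{c}.K_c$. The \emph{read-back} $n\vdash\rho(D)$ of $D$
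  is
  \[
    \rho(D)=
    \begin{cases}
      \nu\kappa.(K_\kappa\para\zeta(D)) & \text{if $\kappa$ is free in $\zeta(D)$,}\\
      \zeta(D) & \text{otherwise.}
    \end{cases}
  \]
  For a state $x$, whose channels we regard as distinct names,
  $\rho(x)$ is the parallel composition of the $\rho(D)[\sigma]$, over
  all players $(D,\sigma)$ of $x$.
\end{definition}

\begin{lemma}\label{lem:retraction}
  For all $\Gamma\vdash P$, we have $\rho\transl{P}\doteq P$.
\end{lemma}

\begin{proof}
  The strategy $\transl{\sum_i\alpha_i.P_i}$ has no option, and its
  guards are the $\alpha_i.\zeta\transl{P_i}$, one for each $i$. The
  strategies $\transl{P\para Q}$ and $\transl{\nu(\Gamma{+}1).P}$ are
  transient, with respective options
  $\zeta\transl{P}\para\zeta\transl{Q}$ and
  $\nu(\Gamma{+}1).\zeta\transl{P}$. By coinduction,
  $\zeta\transl{P}\doteq P$. In particular $\kappa$ is not free in
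  $\zeta\transl{P}$, which is thus $\rho\transl{P}$.\qed
\end{proof}

\begin{example}
  The unary strategy
  \[
    D=\langle\iota_{1,1}\mapsto\transl{P},\
    \pi^l_1\mapsto\transl{Q_1}\oplus\transl{Q_2},\
    \pi^r_1\mapsto\transl{R}\rangle
  \]
  may input, or fork in two ways. It is not the interpretation of any
  process. We have
  \[
    \rho(D)\doteq\nu\kappa.\big(K_\kappa\para
    (1(2).P+\kappa.(Q_1\para R)+\kappa.(Q_2\para R))\big).
  \]
\end{example}

\subsection{Fair testing from the read-back}

We come to the only operational comparison between the model and the
calculus.

\begin{proposition}\label{prop:bisim}
  Every state $x$ is weakly bisimilar to $\rho(x)$. In particular,
  $x\in\bot$ iff $\rho(x)\in\bot$.
\end{proposition}

\begin{proof}
  Let $\zeta_c(D,\sigma)$ be $\zeta(D)$ with $\sigma_i$ substituted for
  each $i$, and $c$ for $\kappa$. Regard the channels of $x$ as
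  distinct names, in any way. A \emph{reading} of $x$ is a solution
  $\nu A.M$, with $A$ arbitrary, where $M$ consists of
  \begin{itemize}
  \item one clock $K_c$ for each $c$ in some finite set $C$ of names
    which are not channels of $x$, and
  \item one component $\zeta_c(D,\sigma)$ for each player $(D,\sigma)$,
    where $c$ may depend on the player, and $c\in C$ if $\kappa$ is
    free in $\zeta(D)$.
  \end{itemize}
  Relate $x$ to $P$ if $P$ is congruent to a reading of $x$. Then $x$
  is related to $\rho(x)$: rename its clocks apart and extrude their
  scopes. We show that this relation is a weak bisimulation.

  Let $F$ be a reading of $x$. We list all its steps, speaking of the
  guards and options of a player with the above substitution applied.
  New players keep the name $c$ of their parent. This is legitimate,
  since $\kappa$ is free in $\zeta(D)$ whenever it is free in one of
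  its guards or options.
  \begin{enumerate}
  \item \emph{Heating.} All components are sums, except those of
    transient players, which consist of their only option. An option of
    a player $(D,\sigma)$ has one of the forms
    \[
      \zeta_c(D',\sigma)\para\zeta_c(D'',\sigma)
      \qquad\text{or}\qquad
      \nu a.\zeta_c(D',\sigma a),
    \]
    where we take $a$ outside $A$, $C$ and the channels of $x$. It
    stands for a (fork) or (new) edge $x\xto{\tau}x'$, and heating it
    gives a reading of $x'$.
  \item \emph{Reaction on a name $c\in C$.} The prefix of a guard
    mentions only channels of $x$. So the sender is $K_c$, and the
    receiver is a summand $c.N$, where $N$ is an option of a
    non-transient player. The reaction restores $K_c$ and replaces the
    component of this player by $N$. Heating $N$ as in case~1 gives a
    reading of $x'$, for the edge $x\xto{\tau}x'$ that $N$ stands for.
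  \item \emph{Reaction on any other name.} It takes place between
    guards
    \[
      \send{\sigma_i}{\sigma_j}.\zeta_c(D',\sigma)
      \qquad\text{and}\qquad
      \theta_k(z).\zeta_d(E',\theta z)
    \]
    of two distinct players, with $z$ fresh. It is possible exactly
    when $\sigma_i=\theta_k$, and yields $\zeta_c(D',\sigma)$ and
    $\zeta_d(E',\theta\sigma_j)$. The result is a reading of the target
    of the corresponding (sync) edge.
  \item \emph{Tick.} It fires a guard $\tick.\zeta_c(D',\sigma)$, and
    gives a reading of the target of the corresponding (tick) edge.
  \end{enumerate}
  Conversely, every edge from $x$ occurs in this list. A (sync) or
  (tick) edge uses guards. The players involved are thus not transient,
  and these guards are summands of their components. A (fork) or (new)
  edge uses an option. It falls under case~1 if the player is
  transient. Otherwise it falls under case~2, the clock being present
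  because $\kappa$ is free in $\zeta(D)$.

  Now let $P\equiv F$. If $x\xto{\ell}x'$, then either $\ell=\tau$ and
  $P$ is already related to $x'$ (case~1), or $P\xto{\ell}P'$ with $P'$
  related to $x'$ (cases~2--4). If $P\xto{\ell}P'$, then
  Lemma~\ref{lem:inversion} gives
  $F\heat^*F_1\react{\ell}F_2\equiv P'$. By repeated use of case~1,
  $F_1$ is a reading of some $x_1$ with $x\xTo{\tau}x_1$. By
  cases~2--4, $F_2$ is congruent to a reading of some $x_2$ with
  $x_1\xto{\ell}x_2$. So $x\xTo{\ell}x_2$, and $x_2$ is related to
  $P'$.\qed
\end{proof}

\begin{corollary}\label{cor:readback}
  For definite strategies $D$ and $E$ over $[\Gamma]$, we have
  $D\simD E$ iff $\rho(D)\simpi\rho(E)$.
\end{corollary}

\begin{proof}
  Let $(h,Y,T)$ be a definite test, and number the channels of $Y$ as
  $1,\dots,\Delta$. Adding the player $(D,h)$ to the state $(Y,T)$
  gives a state with read-back $\rho(D)[h]\para\rho(Y,T)$, up to
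  $\equiv$. By Proposition~\ref{prop:bisim},
  \[
    D \text{ passes } (h,Y,T) \quad\text{iff}\quad
    \rho(D) \text{ passes } (h,\rho(Y,T)),
  \]
  and similarly for $E$. All definite tests occur on the left. All
  tests $(h,R)$ occur on the right, up to $\doteq$: take $Y=[\Delta]$
  and $T=\transl{R}$, and apply Lemma~\ref{lem:retraction}. We conclude
  by Corollary~\ref{cor:order}.\qed
\end{proof}

It remains to deal with strategies that have several initial states, or
none. We let a fork choose the initial state, and offer a tick until it
has done so.

\begin{lemma}\label{lem:definite}
  Every strategy $S$ over $[\Gamma]$ satisfies $S\simD S^\dagger$,
  where $S^\dagger$ is the definite strategy
  \[
    \langle\tick_\Gamma\mapsto\transl{0},\ \pi^l_\Gamma\mapsto S,\
    \pi^r_\Gamma\mapsto\transl{0}\rangle.
  \]
\end{lemma}

\begin{proof}
  Let $S=\bigoplus_{i\in m}D_i$, with $m\geq 0$, and fix a definite
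  test $(h,Y,T)$. Let $x$ be $(Y,T)$ with the extra player
  $(S^\dagger,h)$. The silent edges involving this player are the forks
  $x\xto{\tau}x_i$, for $i\in m$, which replace it by $(D_i,h)$ and
  $(\transl{0},h)$. The latter player takes part in no edge, so $S$
  passes the test iff all $x_i$ are in $\bot$. We must show that this
  holds iff $x\in\bot$.

  If $x\in\bot$, then so are its silent successors $x_i$. Conversely,
  assume that all $x_i$ are in $\bot$, and let $x\xTo{\tau}y$. If the
  extra player has not moved along this path, it can tick in $y$.
  Otherwise it has forked. The earlier edges involve only other
  players, so the fork may be done first. Then $x_i\xTo{\tau}y$ for
  some $i$, whence a path $\xTo{\tick}$ from $y$.\qed
\end{proof}

\subsection{Main results}

The two theorems which make up the full abstraction result
of~\cite{EHS13} now follow.

\begin{theorem}\label{thm:1}
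  For all $\Gamma\vdash P$ and $\Gamma\vdash Q$, we have $P\simpi Q$
  iff $\transl{P}\simD\transl{Q}$.
\end{theorem}

\begin{proof}
  By Corollary~\ref{cor:readback}, $\transl{P}\simD\transl{Q}$ iff
  $\rho\transl{P}\simpi\rho\transl{Q}$. By Lemma~\ref{lem:retraction}
  and Corollary~\ref{cor:order}, $\rho\transl{P}\simpi P$ and
  $\rho\transl{Q}\simpi Q$.\qed
\end{proof}

\begin{theorem}\label{thm:2}
  Every strategy $S$ over $[\Gamma]$ satisfies $S\simD\transl{P}$ for
  some process $\Gamma\vdash P$.
\end{theorem}

\begin{proof}
  Take $P=\rho(S^\dagger)$. As above,
  $\rho\transl{P}\simpi P=\rho(S^\dagger)$. So
  $\transl{P}\simD S^\dagger$ by Corollary~\ref{cor:readback}, and
  $S^\dagger\simD S$ by Lemma~\ref{lem:definite}.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB92} G.~Berry and G.~Boudol.
  The chemical abstract machine.
  \emph{Theoret. Comput. Sci.}, 96(1):217--248, 1992.

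\bibitem{BRV95} E.~Brinksma, A.~Rensink, and W.~Vogler.
  Fair testing.
  In \emph{CONCUR}, volume 962 of \emph{LNCS}. Springer, 1995.

\bibitem{EHS13} C.~Eberhart, T.~Hirschowitz, and T.~Seiller.
  Fully-abstract concurrent games for $\pi$.
  arXiv:1310.4306, 2013.

\bibitem{EHS15} C.~Eberhart, T.~Hirschowitz, and T.~Seiller.
  An intensionally fully-abstract sheaf model for $\pi$.
  In \emph{CALCO}, volume 35 of \emph{LIPIcs}, pages 86--100, 2015.

\bibitem{EHS17} C.~Eberhart, T.~Hirschowitz, and T.~Seiller.
  An intensionally fully-abstract sheaf model for $\pi$ (expanded version).
  \emph{Log. Methods Comput. Sci.}, 13(4:9), 2017. arXiv:1710.06744.

\bibitem{Eng96} J.~Engelfriet.
  A multiset semantics for the pi-calculus with replication.
  \emph{Theoret. Comput. Sci.}, 153:65--94, 1996.

\bibitem{H13} T.~Hirschowitz.
  Full abstraction for fair testing in CCS.
  In \emph{CALCO}, 2013. arXiv:1305.6184.
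  Expanded version in \emph{Log. Methods Comput. Sci.}, 10(4:2), 2014.

\bibitem{Milner77} R.~Milner.
  Fully abstract models of typed $\lambda$-calculi.
  \emph{Theoret. Comput. Sci.}, 4(1):1--22, 1977.

\bibitem{Milner92} R.~Milner.
  Functions as processes.
  \emph{Math. Structures Comput. Sci.}, 2(2):119--141, 1992.

\bibitem{MPW92} R.~Milner, J.~Parrow, and D.~Walker.
  A calculus of mobile processes, I and II.
  \emph{Inform. and Comput.}, 100(1):1--77, 1992.

\bibitem{NC95} V.~Natarajan and R.~Cleaveland.
  Divergence and fair testing.
  In \emph{ICALP}, volume 944 of \emph{LNCS}. Springer, 1995.

\bibitem{SW01} D.~Sangiorgi and D.~Walker.
  \emph{The $\pi$-calculus: A Theory of Mobile Processes}.
  Cambridge University Press, 2001.

\end{thebibliography}

\end{document}
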